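# Core decompositions with Peano quotient: a planarity dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every compact subset of the plane, or of a closed surface, has a finest monotone decomposition whose quotient is a Peano compactum. We determine how far this extends. Let $X$ be a Peano continuum without local cut points. Then every compact subset of $X$ has such a core decomposition if and only if $X$ is locally planar at all but countably many points. A compact polyhedron has the same property if and only if it contains no three-page book. Cores also exist in all locally connected compacta with no infinite clique minor. We further show that branched coverings of surfaces map atoms onto atoms, and we answer two questions of Luo, Thuswaldner, Yao and Zhang on minimal decompositions.

## 1. Introduction

A *compactum* is a nonempty compact metric space. It is a *Peano compactum* if its components are locally connected and, for each $\varepsilon>0$, only finitely many of them have diameter at least $\varepsilon$. A *monotone map* is a continuous surjection with connected fibres.

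A *decomposition* of a compactum $K$ will mean a closed equivalence relation with connected classes. It is a *Peano decomposition* if its quotient is a Peano compactum. A Peano decomposition that refines all the others is the *core* of $K$, and its classes are the *atoms* of $K$.

### Previous results

FitzGerald and Swingle [5] studied core decompositions with semi-locally connected quotient. Blokh, Curry and Oversteegen [1, 2] constructed finest locally connected and finitely Suslinian models for unshielded plane continua and compacta.

Loridant, Luo and Yang [7] proved that every plane compactum has a core. They also gave a two-dimensional continuum in $\mathbb R^3$ with no core, and asked under what conditions a non-planar compactum has one. Luo, Yang and Yao [9] showed that branched coverings of the sphere map atoms onto atoms.

The strongest existence theorem known to us is due to Luo, Thuswaldner, Yao and Zhang [8]: every compactum in a closed surface has a core. They also prove that branched coverings of closed surfaces map atoms *into* atoms, and that unbranched coverings map atoms *onto* atoms.

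### New results

Our starting point is a decomposition defined for every compactum. It uses a variant of the classical continua of convergence, related to the Schönflies relation of [7].

**Definition.** A continuum $J\subset K$ is a *layer limit* of $K$ if there are

- a compact neighbourhood $N$ of $J$ in $K$, and
- continua $C_1,C_2,\dots$ lying in pairwise distinct components of $N$,

such that $C_n\to J$ in the Hausdorff metric. Let $\mathcal L_K$ be the smallest closed equivalence relation on $K$ for which each layer limit lies in one class.

We shall see that $\mathcal L_K$ is always a Peano decomposition.

An *ambient space* is a locally compact, locally connected, separable metric space $X$. A *region* is a nonempty connected open subset. Regions are arcwise connected. We call $X$ *locally 2-connected* if $U\setminus\{x\}$ is a region for every region $U$ and every point $x$. This means that $X$ has no isolated points and no local cut points. Let $\mathrm{NP}(X)$ be the closed set of points having no neighbourhood that embeds in $\mathbb R^2$.

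**Theorem A.** *Let $X$ be a locally 2-connected ambient space.*

1. *If $\mathrm{NP}(X)$ is countable, then every compactum $K\subset X$ has a core, namely $\mathcal L_K$.*
2. *If $\mathrm{NP}(X)$ is uncountable, then $X$ contains a one-dimensional continuum with no core. Moreover, every compactum is a monotone image of a compactum in $X$ of dimension at most one.*

The existence theorems of [7] and [8] are instances of the case $\mathrm{NP}(X)=\emptyset$. Theorem A extends them and supplies the converse. For example, all compacta in the end compactification of a connected surface have cores exactly when only countably many ends are accumulated by genus.

Part 1 comes from a criterion that allows local cut points. A *model* of a simple graph $H$ in $X$ consists of pairwise disjoint regions $U_v$ $(v\in V(H))$ and pairwise disjoint regions $O_e$ $(e\in E(H))$, such that $O_e$ meets $U_v$ if and only if $v$ is an end of $e$. Write $K_{\aleph_0}$ for the countably infinite complete graph.

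**Theorem B.** *Let $K$ be a compactum in an ambient space $X$. Then either $\mathcal L_K$ is the core of $K$, or $K$ contains uncountably many pairwise disjoint nondegenerate continua $F$ such that every neighbourhood of $F$ in $X$ contains a model of $K_{\aleph_0}$.*

The *three-page book* is the product of a simple triod with an interval.

**Corollary C.**

1. *All compacta in a compact polyhedron have cores if and only if the polyhedron contains no copy of the three-page book.*
2. *Let $X$ be an ambient space. If some finite graph is not a minor of any finite graph embedded in $X$, then all compacta in $X$ have cores.*
3. *Every Suslinian compactum, that is, one with no uncountable disjoint family of nondegenerate subcontinua, has a core.*

**Theorem D.** *Let $g:K^*\to K$ be a continuous, open, finite-to-one surjection of compacta. If $\mathcal L_{K^*}$ is the core of $K^*$, then $\mathcal L_K$ is the core of $K$, and $g$ maps every atom onto an atom.*

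*In particular, if $g:S^*\to S$ is a branched covering of closed surfaces and $K\subset S$ is a compactum, then $g$ maps every atom of $g^{-1}(K)$ onto an atom of $K$.*

Following [8], a Peano decomposition is *atomic* if no other Peano decomposition refines it. The next theorem answers both questions in [8, Remark 1.3]. For continua, its first assertion is essentially Capel's theorem on monotone inverse limits [3].

**Theorem E.** *For any compactum, the intersection of a nonempty chain of Peano decompositions is a Peano decomposition. Every Peano decomposition is refined by an atomic one. The core exists if and only if there is exactly one atomic decomposition.*

### Standard facts

We use the following facts from [10, 16] without further reference.

- Under a monotone map of compacta, preimages of continua are continua.
- Every sequence of subcontinua of a compactum has a subsequence converging to a continuum.
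- The components of the classes of a closed equivalence relation on a compactum form a closed equivalence relation. This gives the monotone–light factorization of a map.
- *Boundary bumping:* if $A$ is a proper closed subset of a continuum $W$, then every component of $A$ meets $\overline{W\setminus A}$.

## 2. Layer limits

**Lemma 2.1.** *A compactum $Y$ is a Peano compactum if and only if all its layer limits are points.*

*Proof.* Suppose that $Y$ is a Peano compactum and that $J$ is a nondegenerate layer limit, with data $N,C_n$. The diameters of the $C_n$ are eventually bounded away from zero. After passing to a subsequence, all $C_n$, and hence $J$, lie in one component $Y_0$. A point of $J$ has a connected neighbourhood in $Y_0$ contained in $N$. This neighbourhood meets $C_n$ for all large $n$, a contradiction.

Conversely, suppose that $Y$ is not a Peano compactum. If infinitely many components have diameter at least $\varepsilon$, take $N=Y$ and a convergent sequence of these components.

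Otherwise some component $Y_0$ is not locally connected. Then there are $x\in Y_0$ and a closed ball $N$ of radius $2r$ about $x$ such that the component of $x$ in $N$ is not a neighbourhood of $x$ in $Y_0$. So $Y_0\not\subset N$, and there are points $x_n\to x$ of $Y_0$ in pairwise distinct components of $N$. For large $n$, let $C_n$ be the component of $x_n$ in the closed $r$-ball about $x$. By boundary bumping, $C_n$ contains a point at distance $r$ from $x$. A subsequence therefore converges to a nondegenerate layer limit. ∎

Given a family of continua in $K$, consider the smallest closed equivalence relation collapsing each of them. Its classes are connected, because the components of its classes form another such relation. We call it the decomposition *generated* by the family. In particular, $\mathcal L_K$ is a decomposition.

**Lemma 2.2.** *If a monotone map $f:K\to Y$ is constant on each layer limit, then $Y$ is a Peano compactum. In particular, $\mathcal L_K$ is a Peano decomposition, and monotone images of Peano compacta are Peano compacta.*

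*Proof.* Let $J$ be a layer limit of $Y$, with data $N,C_n$. The continua $f^{-1}(C_n)$ lie in distinct components of $f^{-1}(N)$. A subsequence converges to a layer limit $J^*$ of $K$ with $f(J^*)=J$. So $J$ is a point, and Lemma 2.1 applies. ∎

Thus $\mathcal L_K$ is the core exactly when every monotone map of $K$ onto a Peano compactum is constant on each layer limit.

**Lemma 2.3.** *If $K$ has a core and $\pi:K\to E$ is a monotone map of compacta, then $E$ has a core.*

*Proof.* Let $\approx$ be the decomposition of $E$ generated by the images of the atoms of $K$. Then $E/{\approx}$ is a monotone image of the core quotient of $K$, so it is a Peano compactum. If $h$ is a monotone map of $E$ onto a Peano compactum, then $h\pi$ is monotone, hence constant on atoms. So $h$ is constant on the classes of $\approx$. ∎

**Proof of Theorem E.** The intersection of a chain $(R_\alpha)$ of decompositions of $K$ is a closed equivalence relation. Its classes are nested intersections of continua, so they are connected. After passing to its quotient, we may assume that the intersection is the diagonal. We must show that $K$ is a Peano compactum.

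Suppose that $J$ is a nondegenerate layer limit, with data $N,C_n$, and put $B=K\setminus\operatorname{int}N$. Choose $\varepsilon>0$ smaller than both $\operatorname{diam}J$ and $\operatorname{dist}(J,B)$. By compactness of $K\times K$, some $R_\alpha$ has all classes of diameter less than $\varepsilon$. Let $f$ be its quotient map.

Then $f(J)$ is nondegenerate and has a compact neighbourhood $N'$ missing $f(B)$. Since $f^{-1}(N')\subset N$ and $f$ is monotone, the continua $f(C_n)$, for large $n$, lie in distinct components of $N'$. So $f(J)$ is a nondegenerate layer limit of the Peano compactum $K/R_\alpha$, contrary to Lemma 2.1.

The second assertion follows by Zorn's lemma. A unique atomic decomposition therefore refines every Peano decomposition. Conversely, a core is clearly the only atomic decomposition. ∎

## 3. Proof of Theorem B

We use the following observation twice. If each of the compact sets $A_1,A_2,\dots\subset X$ misses the closure of the union of the others, then they have pairwise disjoint open neighbourhoods, namely
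$$\Big\{x: d(x,A_n)<d\Big(x,\bigcup_{m\ne n}A_m\Big)\Big\}.$$

Suppose that $\mathcal L_K$ is not the core. Then there are a monotone map $f:K\to Y$ onto a Peano compactum and a layer limit $J$, with data $N,C_n$, such that $f(J)$ is nondegenerate. Let $D_n$ be the component of $N$ containing $C_n$. Put $B=\overline{K\setminus N}$, which is disjoint from $J$.

We show that the fibres $f^{-1}(y)$, $y\in f(J)$, are the required continua. Fix such a $y$ and an open neighbourhood $\Omega$ of $f^{-1}(y)$ in $X$.

**Step 1: localization.** Choose $r>0$ so that the preimage of the open $2r$-ball about $y$ lies in $\Omega$, and so that $f(J)$ is not contained in the closed $r$-ball $\Delta$ about $y$.

Take $x_n\in C_n$ converging to a point of $J\cap f^{-1}(y)$. For large $n$, let $C_n'$ be the component of $x_n$ in $C_n\cap f^{-1}(\Delta)$. By boundary bumping, $f(C_n')$ contains a point at distance $r$ from $y$. Passing to a subsequence, we arrange the following.

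- The $C_n'$ converge to a continuum $J'\subset J$. Its image $f(J')\subset\Delta$ is nondegenerate.
- All $f(C_n')$, and hence $f(J')$, lie in one component $Y_0$ of $Y$.
- There is $\eta>0$ with $\operatorname{dist}(C_n',B)>\eta$ for all $n$.
- The $D_n$ have pairwise disjoint open neighbourhoods $H_n$ in $X$.

For the last item, regard the $D_n$ as distinct points of the compact metric space of components of $N$. Choose a subsequence forming a discrete subspace, and apply the observation above.

**Step 2: transverse continua.** Choose points $y_1,y_2,\dots\in f(J')$ with pairwise disjoint open neighbourhoods inside the open $2r$-ball about $y$. Inside the $i$-th neighbourhood choose a continuum $Q_i$ that is a neighbourhood of $y_i$ in the locally connected continuum $Y_0$. The continua $W_i=f^{-1}(Q_i)$ lie in $\Omega$. By the observation, they have pairwise disjoint open neighbourhoods $G_i$ in $X$.

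For each $i$, the continuum $W_i$ meets $C_n'$ for all large $n$. It thus meets different components of $N$, so $W_i\not\subset N$. For these $n$, let $E_{i,n}$ be a component of $W_i\cap N$ that meets $C_n'$. Then $E_{i,n}\subset W_i\cap D_n$. By boundary bumping, $E_{i,n}$ contains a point $a_{i,n}\in B$. After passing to a diagonal subsequence, $a_{i,n}\to a_i\in W_i\cap B$ for every $i$.

**Step 3: the model.** Let $U_i$ be a region containing $a_i$ and contained both in $\Omega\cap G_i$ and in the open $\eta$-ball about $a_i$. Assign distinct indices $n=n(i,j)$ to the pairs $i<j$, so large that $a_{i,n}\in U_i$ and $a_{j,n}\in U_j$. The continuum $E_{i,n}\cup C_n'\cup E_{j,n}$ lies in the open set
$$\Omega\cap H_n\cap\big(G_i\cup G_j\cup\{x:d(x,B)>\eta\}\big).$$
Let $O_{ij}$ be the component of this open set that contains it.

The $U_i$ are pairwise disjoint, and so are the $O_{ij}$. The region $O_{ij}$ meets $U_i$ and $U_j$. It misses every other $U_k$, since $U_k$ lies in $G_k$ and within distance $\eta$ of $B$. This is a model of $K_{\aleph_0}$ in $\Omega$.

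Finally, we have shown that every neighbourhood $\Omega$ of $f^{-1}(y)$ meets $B$. Hence $f^{-1}(y)$ meets $B$. It also meets $J$, so it is nondegenerate. ∎

## 4. Locally planar spaces

A *graph in $X$* is an embedded finite complex of dimension at most one. We subdivide graphs freely. Arcs and trees may be single points. A *circle* is a simple closed curve.

**Lemma 4.1.** *Let $X$ be an ambient space.*

*(a) Let $\Gamma$ be a graph, $\gamma$ an arc and $O\supset\gamma$ an open set. There is an arc $\gamma'\subset O\cap(\gamma\cup\Gamma)$ with the same ends such that $\gamma'\cap\Gamma$ has finitely many components. In particular, $\Gamma\cup\gamma'$ is a graph.*

*(b) Given a model of a finite graph $H$, there are trees $T_v\subset U_v$ and arcs $\gamma_{vw}\subset O_{vw}$ such that $\gamma_{vw}$ joins $T_v$ to $T_w$ and meets the trees only in its ends. Their union is a graph with an $H$ minor.*

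*Proof.* (a) Subdivide $\Gamma$ so that the union of the closed simplices meeting $\gamma$ lies in $O$. Let $F_1,\dots,F_r$ be the components of this union. Follow $\gamma$. On reaching some $F_i$, travel along an arc of $F_i$ to the last point of $\gamma$ in $F_i$, and then continue along $\gamma$. Each $F_i$ is used at most once.

(b) Choose an arc in each $O_{vw}$ from $U_v$ to $U_w$. Join the ends lying in $U_v$ by a tree $T_v\subset U_v$. Then shorten each arc to a subarc meeting $T_v$ and $T_w$ only in its ends. ∎

Finitely many disjoint arcs stay disjoint if (a) is applied to them inside disjoint neighbourhoods.

The next lemma is a form of the uniqueness of planar embeddings of 3-connected spaces; compare [12]. We give a direct proof. For a circle $C\subset V$ and an embedding $\varphi:V\to\mathbb R^2$, let $\mathrm{In}_\varphi(C)$ be the set of points mapped into the bounded component of $\mathbb R^2\setminus\varphi(C)$.

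**Lemma 4.2.** *Let $V$ be a region in a locally 2-connected ambient space, let $C\subset V$ be a circle, and let $\varphi,\psi:V\to\mathbb R^2$ be embeddings. Then $\mathrm{In}_\varphi(C)$ and $\mathrm{In}_\psi(C)$ are equal or complementary in $V\setminus C$.*

*Proof.* Let $\chi$ be the mod 2 sum of the two indicator functions. It is locally constant on $V\setminus C$, and we must show that it is constant.

A *chord* is an arc in $V$ meeting $C$ exactly in its two distinct ends. Two pairs of points of $C$ *cross* if they consist of four distinct points that alternate on $C$. Chords cross if their pairs of ends do.

Every component of $V\setminus C$ contains the interior of a chord, since no point separates $V$. Every pair $\{x,y\}\subset C$ is crossed by a chord, since $V\setminus\{x,y\}$ is arcwise connected.

Crossing chords carry the same value of $\chi$. This is clear if they meet. If they are disjoint, they lie on opposite sides of $C$ in both embeddings. So it suffices to prove that the graph of the crossing relation on chords is connected.

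Let $\mathcal C$ be a component of this graph, and let $F$ be the closure of the set of ends of its members. Suppose that $\gamma\notin\mathcal C$ is a chord. Its ends divide $C$ into two closed arcs. Each member of $\mathcal C$ has both ends in one of these arcs, and a chord with ends in one arc cannot cross a chord with ends in the other. Hence $F$ lies in one of the two arcs.

In particular, if such a $\gamma$ exists, then $F\neq C$. Take a component of $C\setminus F$, with ends $x,y\in F$, and a chord $\gamma'$ crossing $\{x,y\}$. One end of $\gamma'$ is outside $F$, so $\gamma'\notin\mathcal C$. But the ends of $\gamma'$ separate $x$ from $y$ on $C$, contradicting the preceding paragraph. ∎

The next proposition is related to Thomassen's classification of locally 2-connected compacta [15], which we do not use.

**Proposition 4.3.** *Let $X$ be a locally 2-connected ambient space with $\mathrm{NP}(X)=\emptyset$, and let $\Omega\subset X$ be a relatively compact open set. Then, for some $n$, there is no model of $K_{3,n}$ in $\Omega$.*

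*Proof.* **Step 1: small circles have well-defined insides.** Choose finitely many embeddings $\varphi_\alpha:V_\alpha\to\mathbb R^2$ of regions, and compact sets $L_\alpha\subset V_\alpha$ whose interiors cover $\overline\Omega$.

For $y\in\overline\Omega$, choose a region $O_y\ni y$ that lies in $V_\alpha$ when $y\in L_\alpha$, and misses $L_\alpha$ otherwise. Fix $o_y\in O_y\setminus\{y\}$. By taking preimages of small round discs, we find an open set $B_y\ni y$ such that
$$z\cup\mathrm{In}_{\varphi_\alpha}(z)\subset O_y\setminus\{o_y\}$$
for every circle $z\subset B_y$ and every $\alpha$ with $y\in L_\alpha$. By Lemma 4.2 applied in $O_y$, the set $\mathrm{In}_{\varphi_\alpha}(z)$ is the same for all these $\alpha$.

Call a circle $z$ *small* if it lies in some $B_y$. Fix one such $y$ for each small $z$, and write $\mathrm{In}(z)$ for the common set just described. Call $z$ *$\alpha$-relevant* if $y\in L_\alpha$. Then:

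$(*)$ If $z$ is $\alpha$-relevant, then $z\subset V_\alpha$ and $\mathrm{In}(z)=\mathrm{In}_{\varphi_\alpha}(z)$. Otherwise $z\cup\mathrm{In}(z)$ misses $L_\alpha$.

Cover $\overline\Omega$ by regions $D_1,\dots,D_r$ so small that $D_i\cup D_j$ lies in some $B_y$ whenever $D_i\cap D_j\ne\emptyset$. Put $n=2^{2r^2}+1$.

**Step 2: a theta curve generated by small circles.** Suppose that $\Omega$ contains a model of $K_{3,n}$. By Lemma 4.1(b), it contains a graph $G$ consisting of disjoint trees $A_1,A_2,A_3$ and disjoint triods $Y_1,\dots,Y_n$. The triod $Y_k$ has centre $t_k$ and meets the trees exactly in its three ends, one in each $A_i$.

Subdivide $G$ so that every edge lies in some $D_i$, and fix points $b_i\in D_i$. By Lemma 4.1(a), enlarge $G$ to a graph $G'$ in which every vertex $v\in D_i$ of this subdivision is joined to $b_i$ by a path $\pi_{v,i}\subset D_i$. We work with mod 2 chains in $G'$. Let $\mathcal S$ be the span of the small circles of $G'$. It contains every cycle supported in a single $B_y$.

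An edge $vv'\subset D_i$ of $G$ is congruent to $\pi_{v,i}+\pi_{v',i}$ modulo $\mathcal S$. So every cycle of $G$ is congruent to a sum of chains $\pi_{v,i}+\pi_{v,j}$ with $v\in D_i\cap D_j$. The class of such a chain depends only on $(i,j)$. Therefore the cycles of $G$ fall into at most $2^{r^2}$ classes modulo $\mathcal S$.

Fix vertices $a_i\in A_i$, and let $\ell_{k,i}$ be the path in $Y_k\cup A_i$ from $t_k$ to $a_i$. By the pigeonhole principle, two indices $k\neq k'$ give the same pair of classes of the cycles
$$\ell_{k,i}+\ell_{k,3}+\ell_{1,i}+\ell_{1,3}\qquad(i=1,2).$$
The chains $P_i=\ell_{k,i}+\ell_{k',i}$ $(i=1,2,3)$ are internally disjoint paths from $t_k$ to $t_{k'}$. The three circles
$$Z_1=P_2+P_3,\qquad Z_2=P_1+P_3,\qquad Z_3=P_1+P_2$$
all belong to $\mathcal S$. Write $Z_i=\sum_{z\in\mathcal Z_i}z$, where the $\mathcal Z_i$ are sets of small circles of $G'$ and $\mathcal Z_3$ is the symmetric difference of $\mathcal Z_1$ and $\mathcal Z_2$.

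**Step 3: winding numbers.** A mod 2 cycle of a plane graph has a mod 2 winding number about each point off its support. This number is locally constant in the point and additive in the cycle, and it changes across each edge of the cycle.

Let $Z_i^\alpha$ be the sum of the $\alpha$-relevant members of $\mathcal Z_i$. Then $Z_1^\alpha+Z_2^\alpha+Z_3^\alpha=0$. By $(*)$, $Z_i^\alpha$ coincides with $Z_i$ on $L_\alpha$. For $x\in\operatorname{int}L_\alpha\setminus Z_i$, let $w_i(x)$ be the winding number of $\varphi_\alpha(Z_i^\alpha)$ about $\varphi_\alpha(x)$.

If $x\notin G'$, then by $(*)$ this is the parity of the number of $z\in\mathcal Z_i$ with $x\in\mathrm{In}(z)$. It does not depend on $\alpha$. The graph $G'$ is nowhere dense, because $X$ is locally 2-connected. So the definitions agree on overlaps and give a locally constant function
$$w_i:\Omega\setminus Z_i\to\mathbb Z/2.$$
Off $P_1\cup P_2\cup P_3$ we have $w_1+w_2+w_3=0$.

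Let $c_i$ be the value of $w_i$ on $P_i$ minus its ends. Take a third index $k''$. A path in $Y_{k''}\cup A_i$ that misses $Z_i$ joins $t_{k''}$ to $P_i$. Hence $c_i=w_i(t_{k''})$, and
$$c_1+c_2+c_3=0.$$

Now choose $\alpha$ with $t_k\in\operatorname{int}L_\alpha$. By the Schoenflies theorem, a small topological disc about $\varphi_\alpha(t_k)$ meets the union of the cycles $\varphi_\alpha(Z_i^\alpha)$ in three radii, the images of initial segments of $P_1,P_2,P_3$. Take a point in the open sector between the first two radii. The winding numbers of the three cycles about this point are $c_1$, $c_2$ and $c_3+1$. Their sum must be zero, so $c_1+c_2+c_3=1$. This is a contradiction. ∎

**Proof of Theorem A(1).** Suppose that $\mathcal L_K$ is not the core. One of the uncountably many disjoint continua given by Theorem B misses the countable set $\mathrm{NP}(X)$. Apply Proposition 4.3 in $X\setminus\mathrm{NP}(X)$. This continuum then has a neighbourhood with no model of $K_{3,n}$, and hence none of $K_{\aleph_0}$, a contradiction. ∎

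## 5. Routing through nonplanar points

In this section $X$ is a locally 2-connected ambient space. We use three classical theorems.

**Menger's theorem for compacta** (Nöbeling [11]; see also Whyburn [17]). *Let $M$ be a locally connected compactum and let $A,B\subset M$ be finite. If every set of fewer than $m$ points is avoided by some arc in $M$ from $A$ to $B$, then $M$ contains $m$ disjoint arcs from $A$ to $B$.*

This form follows from the form for independent arcs between two points by attaching cones over $A$ and $B$.

**Claytor's theorem** ([4]; see also [14]). *A Peano continuum with no cut point and no subspace homeomorphic to $K_5$ or $K_{3,3}$ embeds in the sphere.*

**The two paths theorem** (Seymour [13]; we state only the part we need). *Let $a_1,\dots,a_4$ be distinct vertices of a finite graph $G$ that has no disjoint paths from $a_1$ to $a_2$ and from $a_3$ to $a_4$. Then there are disjoint sets $A_1,\dots,A_k\subset V(G)\setminus\{a_1,\dots,a_4\}$, $k\ge0$, with the following properties.*

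- *No edge joins two different sets $A_j$.*
- *The set $N(A_j)$ of neighbours of $A_j$ outside $A_j$ has at most three elements.*
- *Deleting every $A_j$ and making every $N(A_j)$ complete yields a planar graph.*

**Lemma 5.1.** *Let $V$ be a region, and let $\tau_1,\dots,\tau_m$ be disjoint arcs, where $\tau_i$ runs from $a_i$ to a point of $V$. Let $B\subset V$ have $m$ points. Then $V\cup\bigcup\tau_i$ contains $m$ disjoint arcs from $A=\{a_1,\dots,a_m\}$ to $B$.*

*Proof.* A set $S$ of at most $m-1$ points misses some $\tau_i$ and some point of $B$, and $V\setminus S$ is a region. So some arc from $A$ to $B$ in $V\cup\bigcup\tau_i$ avoids $S$.

Let $\hat X$ be the one-point compactification of $X$. The tuples in $\hat X^{m-1}$ avoided by a given arc form an open set. By compactness, finitely many of these arcs suffice for all $S$. Their union is a locally connected compactum, and Menger's theorem applies to it. ∎

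**Lemma 5.2.** *In Lemma 5.1, let $m=4$ and suppose that $V$ meets $\mathrm{NP}(X)$. Then $V\cup\bigcup\tau_i$ contains disjoint arcs from $a_1$ to $a_2$ and from $a_3$ to $a_4$.*

*Proof.* Take $p\in V\cap\mathrm{NP}(X)$, a Peano continuum $M\subset V$ that is a neighbourhood of $p$, and a region $W$ with $p\in W\subset M$. No point separates $W$. So $W$ lies in one cyclic element of $M$, which is a Peano continuum without cut points [16, Chapter IV]. This element does not embed in the sphere, since $p\in\mathrm{NP}(X)$. By Claytor's theorem, $V$ contains a graph $H$ homeomorphic to $K_5$ or $K_{3,3}$.

Choose disjoint closed star neighbourhoods $S_b$ in $H$ of the branch points $b$. For each $b$, Lemma 5.1 gives four disjoint arcs from $\{a_1,\dots,a_4\}$ to $S_b$. Repeated use of Lemma 4.1(a) gives a graph $G$, with $H\subset G\subset V\cup\bigcup\tau_i$, that contains four such disjoint paths for every $b$. Subdivide $G$ so that it is simple, the $a_i$ are vertices and the $S_b$ are subgraphs. Extend the $S_b$ along $H$ to the branch sets of a $K_5$ or $K_{3,3}$ minor of $G$.

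Suppose that $G$ lacks the required paths, and take the sets $A_j$ from the two paths theorem. No branch set is contained in an $A_j$, since the four disjoint paths to it would all meet $N(A_j)$. Hence a branch set that meets $A_j$ also meets $N(A_j)$.

Consequently, after the $A_j$ are deleted and the $N(A_j)$ are made complete, the remaining parts of the branch sets are nonempty and connected, and they keep their adjacencies. The resulting planar graph has a $K_5$ or $K_{3,3}$ minor, which is impossible. ∎

From now on, $P$ denotes a nonempty subset of $\mathrm{NP}(X)$ without isolated points. Such a set exists whenever $\mathrm{NP}(X)$ is uncountable.

**Lemma 5.3 (merging trees).** *Let $U$ be a region, let $T_1,\dots,T_m$ be disjoint trees in $X$, and let $Z_i\subset T_i$ be finite sets. Suppose that $Z_1$ and $Z_2$ both meet $U$, and that some point of $P\cap U$ lies in no $T_i$. Then there are disjoint trees $T',T_3',\dots,T_m'$ with*
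$$Z_1\cup Z_2\subset T'\subset T_1\cup T_2\cup U,\qquad Z_i\subset T_i'\subset T_i\cup U\quad(i\ge3).$$

*Proof.* Fix $a\in Z_1\cap U$ and $b\in Z_2\cap U$. Consider disjoint trees $S_i$ with $Z_i\subset S_i\subset T_i\cup U$, and put $\Gamma=\bigcup S_i$. A point of $\Gamma$ is *special* if it lies in some $Z_i$ or has degree other than two.

A *configuration* consists of such trees and an arc $\gamma\subset U$ from $a$ to $b$, subject to two conditions.

1. The set $\gamma\cap\Gamma$ has finitely many components. Those containing neither $a$ nor $b$, called *crossings*, contain no special point.
2. The arc $\gamma$ meets a component $R$ of $U\setminus\Gamma$ that meets $P$.

*A configuration exists.* Take $S_i=T_i$, a component $R$ of $U\setminus\Gamma$ meeting $P$, and a nondegenerate arc $\delta\subset R$. Delete from $U$ the special points other than $a$ and $b$. In the remaining region, Lemmas 5.1 and 4.1(a) give two disjoint arcs from $\{a,b\}$ to $\delta$, each meeting $\Gamma$ in finitely many components. Stop them when they first reach $\delta$, and join them along $\delta$.

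Choose a configuration with the fewest crossings. If there are none, take $T'=S_1\cup\gamma\cup S_2$ and $T_i'=S_i$. We suppose that there is a crossing and derive a contradiction.

*Preparing a crossing.* The set $\sigma=\gamma\cap R$ is a single component of $\gamma\setminus\Gamma$. Otherwise some arc in $R$ would join two such components and meet $\gamma$ only in its ends, and this shortcut would remove a crossing.

Thus $\sigma$ is adjacent along $\gamma$ to a crossing $\kappa$. Orient $\gamma$ so that $\kappa$ follows $\sigma$.

The set $P\cap R$ is infinite. By Lemma 5.1 there are disjoint arcs $\omega,\omega'\subset R$ from points $p,p'\in P$ to points $x,x'\in\sigma$, meeting $\sigma$ only in $x$ and $x'$ respectively. Name them so that $x$ precedes $x'$. Choose $y$ in the component of $\gamma\setminus\Gamma$ just after $\kappa$, and let $\gamma_0$ be the subarc of $\gamma$ from $x$ to $y$.

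Extend $\kappa$ slightly in both directions along $\Gamma$. This gives an arc $\beta\subset\Gamma\cap U$, with ends $u,v\notin\kappa$, that contains no special point and satisfies $\beta\cap\gamma=\kappa$.

*Removing the crossing.* Write $\beta^\circ$ and $\gamma_0^\circ$ for the arcs without their ends. The connected set $\beta^\circ\cup\gamma_0^\circ\cup\omega'\subset U$ misses the compact set
$$Q=(\Gamma\setminus\beta^\circ)\cup(\gamma\setminus\gamma_0^\circ)\cup\omega .$$
Let $V$ be the component of $U\setminus Q$ containing it. Then $p'\in V\cap\mathrm{NP}(X)$.

Apply Lemma 5.2 to $V$ and four short end segments of $\beta$ and $\gamma_0$. We get disjoint arcs in $V\cup\{u,v,x,y\}$, one from $u$ to $v$ and one from $x$ to $y$. Substitute them for $\beta$ in $\Gamma$ and for $\gamma_0$ in $\gamma$.

Since $V$ misses $Q$, we again have disjoint trees of the allowed form, with the same special points, and an arc from $a$ to $b$. The intersection of the arc with the trees is the old intersection minus $\kappa$. The arc $\omega$ still misses the trees and joins $p\in P$ to the new arc, so condition 2 holds. This configuration has fewer crossings, a contradiction. ∎

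## 6. Proof of Theorem A(2) and Corollary C

Hurewicz [6] showed that every compactum is a monotone image of a compactum in $\mathbb R^3$. Lemma 5.3 lets us carry out a construction of this kind in $X$.

Assume that $X$ is locally 2-connected and that $\mathrm{NP}(X)$ is uncountable. Fix $P$ as above, and let $E$ be any compactum.

### A sequence of graphs

Choose finite sets $I_0,I_1,\dots$, each element $s$ carrying a sign and a nonempty closed set $E_s\subset E$, as follows.

- The set $I_0$ has two elements, of opposite signs, both with $E_s=E$.
- Each $v\in I_{k+1}$ has a parent $s\in I_k$ of the same sign. Each $E_s$ is the union of the sets $E_v$ over the children $v$ of $s$.
- $\max_{s\in I_k}\operatorname{diam}E_s\to0$.

Let $G_k$ be the graph on $I_k$ in which $s$ and $s'$ are adjacent when they have opposite signs and $E_s\cap E_{s'}\ne\emptyset$. Adjacent vertices have adjacent parents, so each edge of $G_{k+1}$ lies over an edge of $G_k$. For $t\in E$, the set
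$$I_k(t)=\{s\in I_k:t\in E_s\}$$
spans a complete bipartite graph with both sides nonempty.

Call a model $(U_s,O_e)$ of $G_k$ *good* if its regions are relatively compact, any two disjoint regions of the model have disjoint closures, and every $U_s$ meets $P$. Put
$$R_s=U_s\cup\bigcup_{e\ni s}O_e .$$
Each $\overline{R_s}$ is a continuum. For $s\ne s'$, the continua $\overline{R_s}$ and $\overline{R_{s'}}$ meet if and only if $s$ and $s'$ are adjacent.

The single edge $G_0$ has a good model: take a relatively compact region meeting $P$, and small regions about two points of $P$ in it.

**Lemma 6.1.** *Given a good model of $G_k$ and $\varepsilon>0$, there is a good model of $G_{k+1}$ such that:*

- *$R_v\subset R_s$ whenever $v$ is a child of $s$;*
- *$\bigcup_{v\in I_{k+1}}\overline{R_v}$ admits a continuous map to a graph with all fibres of diameter less than $\varepsilon$.*

*Proof.* For each child $v$ of each $s\in I_k$, choose a point $p_v\in P\cap U_s$. In each $P\cap U_s$ also choose as many *spare points* as $G_{k+1}$ has edges. Take all these points distinct.

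Let $e=ss'$ be an edge of $G_k$. Apply Lemma 5.1 in $O_e$ minus the chosen points. This gives disjoint arcs $\gamma_d\subset O_e$ from $U_s$ to $U_{s'}$, one for each edge $d$ of $G_{k+1}$ over $e$. Parametrize $\gamma_d$ by $[0,1]$ and put
$$t_1=\inf\{t:\gamma_d(t)\in U_{s'}\},\qquad t_0=\sup\{t<t_1:\gamma_d(t)\in U_s\}.$$
Since $\overline{U_s}\cap\overline{U_{s'}}=\emptyset$, we have $t_0<t_1$. For the same reason there is $t_2>t_1$ such that $\gamma_d(t_2)\in U_{s'}$ and $\gamma_d[t_1,t_2]$ misses $U_s$. Define
$$\tau_{d,s}=\gamma_d[0,t_0],\qquad \mu_d=\gamma_d[t_0,t_1],\qquad \tau_{d,s'}=\gamma_d[t_1,t_2].$$
Do this for all edges $e$. The sets
$$M_s=U_s\cup\bigcup_d\tau_{d,s}\subset R_s$$
are pairwise disjoint, and each $\mu_d$ meets their union only in its two ends.

Now fix $s$. Consider the disjoint family of trees formed by the arcs $\tau_{d,s}$, the points $p_v\in U_s$ and the spare points in $U_s$. Mark both ends of each arc, and mark each of the points. These marks serve as the sets $Z_i$ of Lemma 5.3.

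For each arc $\tau_{d,s}$ in turn, let $v$ be the end of $d$ with parent $s$. Discard the tree of one spare point, so that this point of $P\cap U_s$ lies in no remaining tree. Then apply Lemma 5.3 in $U_s$ to merge the tree containing the ends of $\tau_{d,s}$ with the tree containing $p_v$.

Doing this for every $s$ produces disjoint trees $T_v\subset M_s$, where $s$ is the parent of $v$. Each $T_v$ contains $p_v$. For each edge $d=vw$, the arc $\mu_d$ joins $T_v$ to $T_w$ and meets these trees only in its ends. Hence $\Gamma=\bigcup T_v\cup\bigcup\mu_d$ is a graph.

Let $U_v$ and $O_d$ be sufficiently thin connected open neighbourhoods of $T_v$ and $\mu_d$. They form a good model of $G_{k+1}$. We have $U_v\subset R_s$, and $O_d\subset O_e$ when $d$ lies over $e$. Thus $R_v\subset R_s$.

Finally, $\Gamma$ is a retract of a neighbourhood. On a sufficiently small neighbourhood, the retraction moves points by less than $\varepsilon/3$. Choosing the regions with closures inside that neighbourhood gives the second property. ∎

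### Passing to the limit

Apply Lemma 6.1 repeatedly, with $\varepsilon\to0$, and consider the compact set
$$\Lambda=\bigcap_k\ \bigcup_{s\in I_k}E_s\times\overline{R_s}\ \subset\ E\times X .$$
Its section over $t\in E$ is
$$F_t=\bigcap_k\ \bigcup_{s\in I_k(t)}\overline{R_s}.$$
This is a decreasing intersection of continua, so it is a continuum. Therefore the projection $\Lambda\to E$ is monotone.

If $t\ne t'$ and $k$ is large, no element of $I_k(t)$ is equal or adjacent to an element of $I_k(t')$. Hence $F_t\cap F_{t'}=\emptyset$. So the projection $\Lambda\to X$ is a homeomorphism onto a compactum $K\subset X$.

Thus $K$ maps monotonically onto $E$. It admits maps to graphs with arbitrarily small fibres, so $\dim K\le1$.

Now let $E$ be the continuum of [7, Example 7.1]:
$$E=(\mathcal C\times[0,1]^2)\ \cup\ ([0,1]\times\{0\}\times[0,1])\ \cup\ ([0,1]^2\times\{0\}),$$
where $\mathcal C$ is the Cantor set. The projections to the coordinates $(x_1,x_2)$ and $(x_1,x_3)$ are monotone maps onto the square, and together they separate points. Since $E$ is not locally connected, it has no core.

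The corresponding $K$ is a nondegenerate continuum, hence one-dimensional. By Lemma 2.3 it has no core. This proves Theorem A(2). ∎

**Proof of Corollary C.** (1) The three-page book is a locally 2-connected ambient space, and every point of its spine is nonplanar. By Theorem A(2), it contains a continuum with no core.

Conversely, suppose that the polyhedron $X$ contains no such book. In a triangulation of $X$ there is then no 3-simplex, and each edge lies in at most two triangles. Removing the vertices leaves a disjoint union of open intervals and surfaces, possibly with boundary. Every continuum missing the vertices therefore has a neighbourhood with no model of $K_{\aleph_0}$. This follows from Proposition 4.3 for the surfaces and from Lemma 4.1(b) for the intervals. There are only finitely many vertices, so Theorem B applies.

(2) By Lemma 4.1(b), $X$ contains no model of $K_{\aleph_0}$. Apply Theorem B.

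(3) Embed the compactum in the Hilbert cube and apply Theorem B. ∎

**Remark.** Local 2-connectedness cannot be dropped from Theorem A(2). Attach a null sequence of copies of $K_5$ to an arc, each at a single point, with the attaching points dense. The resulting Peano continuum has uncountably many nonplanar points. It is Suslinian, so all its compact subsets have cores.

## 7. Proof of Theorem D

We use two standard properties of a continuous open surjection $g$ of compacta [10, Chapter XIII; 16]. The map $x\mapsto g^{-1}(x)$ is continuous in the Hausdorff metric. Also, for every continuum $Q$ in the target, each component of $g^{-1}(Q)$ maps onto $Q$. Since our $g$ is finite-to-one, $g^{-1}(Q)$ has finitely many components.

**Step 1: layer limits lift.** Let $J$ be a layer limit of $K$, with data $N,C_n$, and let $x^*\in g^{-1}(J)$. Choose $x_n^*\in g^{-1}(C_n)$ converging to $x^*$. Let $C_n^*$ be the component of $x_n^*$ in $g^{-1}(C_n)$. These continua lie in distinct components of $g^{-1}(N)$, and $g(C_n^*)=C_n$. A subsequence converges to a layer limit $J^*$ of $K^*$ with
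$$x^*\in J^*,\qquad g(J^*)=J.$$

**Step 2: Peano quotients lift.** Let $f:K\to Y$ be a monotone map onto a Peano compactum. Factor $fg=\ell m$, with $m:K^*\to Y^*$ monotone and $\ell$ light. For every continuum $Q\subset Y$, the set $\ell^{-1}(Q)=m(g^{-1}f^{-1}Q)$ has finitely many components. In particular, $\ell$ is finite-to-one. We claim that $Y^*$ is a Peano compactum.

Otherwise $Y^*$ has a nondegenerate layer limit $J$, with data $N,C_n$. Since $\ell(J)$ is nondegenerate, we may assume that all $\ell(C_n)$ and $\ell(J)$ lie in one component $Y_0$ of $Y$. Fix $x\in J$. Choose an open set $V$ with $x\in V\subset N$ whose boundary misses the finite set $\ell^{-1}(\ell(x))$. Choose a continuum $Q$ that is a neighbourhood of $\ell(x)$ in $Y_0$ and misses $\ell(\partial V)$.

The finitely many components of $\ell^{-1}(Q)$ that meet $V$ lie in $V\subset N$. Their union meets $C_n$ for all large $n$. This is impossible, and the claim follows.

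Since $Y^*$ is a Peano compactum, $m$ is constant on the atoms of $K^*$. Hence so is $fg$.

**Step 3: atoms map into atoms.** By hypothesis, each layer limit of $K^*$ lies in an atom. Steps 1 and 2 show that every $f$ as in Step 2 is constant on each layer limit of $K$. So $\mathcal L_K$ is the core of $K$. Taking $f$ to be its quotient map shows that $g$ maps each atom into an atom.

**Step 4: atoms map onto atoms.** Let $\rho$ be the quotient map of $\mathcal L_{K^*}$, and put $h(x)=\rho(g^{-1}(x))$ for $x\in K$. The map $h$ is continuous in the Hausdorff metric. By Step 1, if $x,x'$ lie in one layer limit, then $h(x)\subset h(x')$, and by symmetry $h(x)=h(x')$. So $h$ is constant on the classes of $\mathcal L_K$.

Let $\delta^*$ be an atom of $K^*$, and let $\delta$ be the atom containing $g(\delta^*)$. The point $\rho(\delta^*)$ belongs to $h(x)$ for some $x\in\delta$, hence for all $x\in\delta$. This says that $g(\delta^*)=\delta$.

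Finally, a branched covering $g$ of closed surfaces restricts to an open finite-to-one surjection $g^{-1}(K)\to K$. Theorem A(1) supplies the hypothesis on $g^{-1}(K)$, which gives the last assertion. ∎
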